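# Response theory for locally gapped systems on optimal scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the range of validity of response theory for locally gapped quantum spin systems in $d$ dimensions with interactions decaying like $e^{-br^p}$, $0<p\le1$. A perturbation of strength $\varepsilon$ acts at distance $R$ from the gapless region and is turned on at rate $\eta$ by a switching function of Gevrey class $\alpha$. We show that the response has an asymptotic expansion in $\varepsilon$, starting with Kubo's formula. The non-perturbative error is a power of the elapsed time multiplied by $\exp(-c\min\{R^p,\varepsilon^{-p/d},\eta^{-1/\alpha}\})$, and none of the three exponents can be improved.

This strengthens a theorem of Henheik and Wessel. It also needs a weaker gap hypothesis, which follows from a variational local gap. For $p=1$, it raises the exponent in the lifetime $\exp(c\varepsilon^{-a})$ of a perturbed gapped ground state from any $a<1/(2d-1)$, due to Yin and Lucas, to $a=1/d$.

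## 1 Introduction

A spectral gap makes a quantum system rigid. It allows ground states to be transported along paths of Hamiltonians by quasi-local maps [5, 8], and it underlies the proofs of Kubo's formula [12] for interacting systems at zero temperature. Near an impurity or an edge, or under an extensive perturbation, this rigidity is only partial. The gap survives in a limited region, and the system follows the prediction of response theory for a limited time. This raises a quantitative question:

> How close to a gapless region, at which rates, and for how long can one perturb a locally gapped system before response theory breaks down?

We answer it, up to constants, for quantum spin systems with (stretched) exponentially decaying interactions. The paper has two goals:

1. We prove response theory with explicit non-perturbative errors, and show by examples that their exponents are optimal (Sections 3 and 4.2).
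2. We show that the gap hypothesis behind this result follows from the variational notion of a local gap, with no structural assumption on the state (Section 4.1).

### 1.1 Response theory in many-body quantum systems

Bachmann, De Roeck and Fraas [2] proved an adiabatic theorem, uniformly in the volume, for perturbations that keep the gap open; see [13] for fermions. Teufel [17] allowed the gap to close by constructing *non-equilibrium almost stationary states* (NEASSs). Henheik and Teufel [10] treated systems with a gap in the bulk.

The work closest to ours is that of Henheik and Wessel [11]. They introduced a local dynamical gap in a region $\Lambda^{\rm gap}$ and considered a perturbation at distance $D$ from its complement. For adiabatic parameters $\eta\in[\varepsilon^m,\varepsilon^{1/m}]$, they obtained the expansion to order $n$ with error
$$C_{n,m}\big(\varepsilon^{n+1}+\varepsilon^{-C_{n,m}}e^{-D^q}\big)\qquad\text{for any }q<p .$$
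The globally gapped case of their theorem is also an input to the low-temperature theory of [9].

Non-perturbative time scales have been studied for static perturbations. For a general gapped Hamiltonian with exponentially decaying interactions, Yin and Lucas [18] showed that the low-energy subspace is protected for times $\exp(c\varepsilon^{-a})$ with any $a<1/(2d-1)$. They remarked that this is probably not tight for $d>1$. Yin, Surace and Lucas [19] developed a related theory for metastable states. Longer times are known for special Hamiltonians, such as on-site Hamiltonians with integer spectrum [1, 7] and Ising-like models [19].

In a different direction, Bachmann, Maier and Young [4] recently proved a stretched-exponential adiabatic theorem along uniformly gapped analytic paths. There the Hamiltonian changes by an amount of order one, but the gap must stay open.

### 1.2 The local gap condition

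Our hypothesis (LG$_R$), stated in Section 3.1, is a one-scale version of the condition in [11]. Take an observable of size $R$ near the perturbation and average it over the unperturbed dynamics. We require that the average commute with the equilibrium state, up to an error $e^{-bR^p}$. The state need not be pure, and it need not be a ground state.

The condition follows from the local dynamical gap of [11], with $R$ proportional to $D$. It also follows from a local variational gap inequality. In [11], a dynamical gap was derived from such an inequality only for product states.

### 1.3 Discussion of the main result

Let $\Sigma_B$ be the change in the expectation of a local observable $B$ after $\varepsilon V$ has been turned on, and let $T$ be the total elapsed time.

**Main Result** (see Theorem 3.1). *Assume (LG$_R$), and let the switching function be of Gevrey class $\alpha$. There are coefficients $\sigma_{B,j}$, the first given by Kubo's formula, such that $\Sigma_B=\sum_{j=1}^n\varepsilon^j\sigma_{B,j}+O(\varepsilon^{n+1})$ whenever*
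$$C_n\log(T/\varepsilon)\le\min\{R^p,\ \varepsilon^{-p/d},\ \eta^{-1/\alpha}\}.\tag{1.1}$$

For exponentially decaying interactions and polynomial times, a distance $C|\log\varepsilon|$ from the gapless region therefore suffices. Far from that region, the polynomial window for $\eta$ widens to
$$\exp(-c\,\varepsilon^{-p/d})\le\eta\le c\,|\log\varepsilon|^{-\alpha}.$$
Each of the three restrictions in (1.1) is necessary, up to constants. We also show that $|\sigma_{B,j}|\le C^j j!^{\,s}$ for every $s>d/p$, and that this fails for $s<d/p$.

Two questions remain open. We do not settle the endpoint $s=d/p$. Also, our examples for the first two restrictions use the full decay that the interaction norm permits, so strictly finite-range interactions may allow longer lifetimes when $d\ge2$.

The proof does not proceed order by order. We add the perturbation one site at a time and update the state by a unitary gate of range $L$, obtained from a time-averaged wave operator. As long as all added sites lie in one ball, the perturbation has norm $O(\varepsilon L^d)$, and the gap condition controls the result. To pass to the whole lattice, we show that the final state hardly depends on the order of the sites. The error $e$ caused by one transposition satisfies
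$$e\le Ce^{-cL^p}+C\varepsilon^2L^{2d}\,e,$$
which closes for $L\sim\varepsilon^{-1/d}$.

Several ingredients come from earlier work. Filtering in time goes back to [5, 8]. Its use for exponentially local transformations is developed in [3, 6], and circuit approximations of quasi-adiabatic evolution appear in [16]. Exponential adiabatic estimates for analytic and Gevrey driving are classical for small systems [15]. The two-constants theorem is used for a similar purpose in [4].

### 1.4 Structure of the paper

Section 2 fixes the setting. Section 3 states the main theorem and derives it from two propositions. Section 4 compares gap conditions and states the optimality results. Section 5 contains the construction, and Section 6 gives the proofs for Section 4. Standard tools are collected in Appendix A.

## 2 Mathematical framework

### 2.1 Spatial structure and algebra of observables

We use the setting of [11]. Let $\Lambda$ be a finite graph whose balls satisfy $|\mathbb B_r(x)|\le1+C_{\rm vol}r^d$. For $X\subset\Lambda$, we write $X_r$ for its $r$-neighbourhood and put $D_X=1+\operatorname{diam}X$.

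Each site carries a finite-dimensional Hilbert space, and $\mathcal A_X$ is the algebra of operators supported in $X$. The normalized partial trace $\mathbb E_X$ onto $\mathcal A_X$ is unital and contractive, and it preserves adjoints. Moreover, $\|A-\mathbb E_XA\|$ is at most the supremum of $\|[A,U]\|$ over unitaries $U\in\mathcal A_{\Lambda\setminus X}$.

### 2.2 Interactions and filters

An interaction assigns a self-adjoint $\Phi(Z)\in\mathcal A_Z$ to each $Z\subset\Lambda$. For $b>0$, $p\in(0,1]$ and $\Omega\subset\Lambda$, let
$$\|\Phi\|_{b,p;\Omega}=\sup_{x\in\Lambda}\sum_{Z\ni x}\|\Phi(Z)\|\,e^{b(\operatorname{diam}Z)^p+b\operatorname{dist}(x,\Omega)^p},\qquad\|\Phi\|_{b,p}=\|\Phi\|_{b,p;\Lambda}.$$
Throughout, $H_0=\sum_Z\Phi_{H_0}(Z)$, $V=\sum_Z\Phi_V(Z)$ and the state $\rho_0$ satisfy
$$\|\Phi_{H_0}\|_{b,p}\le C_{\rm int},\qquad\|\Phi_V\|_{b,p;\Lambda^{\rm pert}}\le C_{\rm int},\qquad[H_0,\rho_0]=0.\tag{2.1}$$
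The choice $\Lambda^{\rm pert}=\Lambda$ is allowed. We write $\langle A\rangle=\operatorname{tr}(\rho_0A)$.

Put $\hat m(\omega)=\int m(u)e^{i\omega u}du$. For integrable $m$, and for $w$ with $\int w=1$ and a finite first moment, define
$$\mathcal J_m(A)=\int m(u)\,e^{iuH_0}Ae^{-iuH_0}\,du,\qquad\mathcal I_w(A)=\int w(u)\int_0^ue^{iu'H_0}Ae^{-iu'H_0}\,du'\,du .$$
In an eigenbasis of $H_0$, these maps multiply $A_{jk}$ by $\hat m(\omega)$ and by $(\hat w(\omega)-1)/(i\omega)$, respectively, where $\omega=E_j-E_k$. Also $\mathcal I_w=\mathcal J_W$ for a kernel satisfying $|W(u)|\le\int_{|u'|\ge|u|}|w|$.

The *model parameters* are $d,C_{\rm vol},b,p,C_{\rm int}$ and the constants $C_{\rm gap},\ell$ below. The letters $c,C,\kappa$ denote positive constants that may change from line to line. They depend only on the model parameters and on the number $s$ in Theorem 3.1.

## 3 Main result: Response theory on optimal scales

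### 3.1 Response theory

**(LG$_R$) Local gap at scale $R\in[0,\infty]$.** There is a real function $w$ with $\int w=1$ and $\int|w(u)|(1+|u|)^{k_0}du\le C_{\rm gap}$, where $k_0=\lceil(\ell+d)/p\rceil+2$, such that
$$|\langle[\mathcal J_w(A),B]\rangle|\le C_{\rm gap}\|A\|\,\|B\|\,D_Y^\ell\,e^{-bR^p}.\tag{3.1}$$
This is required for all $Y\subset\Lambda$, all $B\in\mathcal A_Y$, and all $A$ supported in a ball of radius $R$ centred within distance $R$ of $\Lambda^{\rm pert}$. ⋄

A *switching function* is a continuous $f:\mathbb R\to[0,1]$ with $f=0$ on $(-\infty,-1]$ and $f=1$ on $[0,\infty)$. Let $\rho(t)$ solve
$$i\eta\,\dot\rho(t)=[H_0+\varepsilon f(t)V,\rho(t)],\qquad\rho(-1)=\rho_0 .$$
For $t\ge0$, put
$$\Sigma_B(t)=\operatorname{tr}(\rho(t)B)-\langle B\rangle,\qquad T=(1+t)/\eta,\qquad N_*=\min\{R^p,\varepsilon^{-p/d}\}.$$

**Theorem 3.1** (Response theory on optimal scales). *Assume (2.1) and (LG$_R$), and fix $s>d/p$. For every $B\in\mathcal A_Y$ there are coefficients $\sigma_{B,j}$, independent of $\varepsilon,\eta,f,t$, with*
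$$\sigma_{B,1}=-i\langle[\mathcal I_w(V),B]\rangle,\tag{3.2}$$
*such that for all $n\in\mathbb N$, $\varepsilon,\eta\in(0,1]$ and $t\ge0$,*
$$\Big|\Sigma_B(t)-\sum_{j=1}^n\varepsilon^j\sigma_{B,j}\Big|\le C\|B\|D_Y^{2d}\Big[(C|Y|\varepsilon)^{n+1}(n+1)!^{\,s}+T^{1+d/p}\big(e^{-cN_*}+\mathcal E_f\big)\Big].\tag{3.3}$$
*The term $\mathcal E_f$ depends on the regularity of $f$.*

*(a) If $\|f^{(j)}\|_\infty\le K^jj!^{\,\alpha}$ for all $j\ge1$, where $\alpha>1$, then $\mathcal E_f=\exp(-c(K\eta)^{-1/\alpha})$.*

*(b) If $f\in C^k$ with $k\ge1$, then $\mathcal E_f=C_k\|f^{(k)}\|_\infty\,\varepsilon\,\eta^k\big(\log\frac e{\varepsilon\eta}\big)^{k+1+d/p}$.*

*The constants $c,C$ do not depend on $\Lambda,R,n$ or $f$.*

**Remark 3.2.** Let $\eta\in[\varepsilon^m,\varepsilon^{1/m}]$ and $f\in C^k$ with $k>mn+1+d/p$. Then the bracket in (3.3) is at most
$$C_{n,m,f}\,|Y|^{n+1}(1+t)^{1+d/p}\big(\varepsilon^{n+1}+\varepsilon^{-m(1+d/p)}e^{-cR^p}\big).$$
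By Proposition 4.1(ii), this contains [11, Theorem 3.1], with $e^{-D^q}$, $q<p$, replaced by $e^{-cD^p}$.

### 3.2 Almost stationary states and proof of Theorem 3.1

The construction also gives a NEASS with a long lifetime.

**Theorem 3.3** (Lifetime of the NEASS). *Assume (2.1) and (LG$_R$). For every $\varepsilon\in(0,1]$ there is a state $\Pi^\varepsilon=\Theta\rho_0\Theta^*$ such that, with $H_\varepsilon=H_0+\varepsilon V$,*
$$\big|\operatorname{tr}\Pi^\varepsilon\big(e^{iuH_\varepsilon}Be^{-iuH_\varepsilon}-B\big)\big|\le C\|B\|(D_Y+|u|)\,e^{-cN_*}$$
*for all $B\in\mathcal A_Y$ and $u\in\mathbb R$. Here $\Theta$ is a product of unitaries, at most one per site, each of range $CN_*^{1/p}$ and within $C\varepsilon$ of the identity. Moreover, $\operatorname{tr}(\Pi^\varepsilon B)-\langle B\rangle$ satisfies (3.3) in place of $\Sigma_B(t)$, with $T=1$ and $\mathcal E_f=0$.*

For $p=1$ and a unique gapped ground state, the lifetime is thus $\exp(c\varepsilon^{-1/d})$. Unlike [18], the theorem concerns one state rather than a whole spectral subspace.

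Let $v$ be the constant in Lemma A.1. To an integer $N$ we attach the length
$$L=\big(2(v+1)N/b\big)^{1/p},\qquad\text{so that}\quad vN-\tfrac b2L^p=-N.\tag{3.4}$$
We call $N$ *admissible* if $N\ge N_0$ and $10L\le R$. A *slow protocol* at scale $N$ is a function $\lambda$ that is real on $\mathbb R$, analytic in the strip $|\operatorname{Im}u|<N$, and bounded there by $c_0L^{-d}$. The large integer $N_0$ and the small constant $c_0$ are fixed in Section 5.

The next two propositions, like Theorem 3.3, are proved in Section 5.5. In them, $N$ is admissible, $B\in\mathcal A_Y$, and $\varepsilon$ may have either sign.

**Proposition 3.4** (Adiabatic switching). *There is a function $G_N$ on $[-c_0L^{-d},c_0L^{-d}]$, bounded by $\|B\|$, with the following property. For every $\varepsilon$ in this interval, every switching function $f$, all $\eta\in(0,1]$ and $t\ge0$, and every slow protocol $\lambda$,*
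$$|\operatorname{tr}(\rho(t)B)-G_N(\varepsilon)|\le C\|B\|D_Y^d(T+N)^{1+d/p}\Big(e^{-cN}+\sup_{u\in\mathbb R}|\lambda(u)-\varepsilon f(\eta u)|\Big).$$

**Proposition 3.5** (Analyticity and first order). *The function $G_N$ extends analytically to the disc $|z|\le c_1|Y|^{-1}N^{-s}$, where it is bounded by $C\|B\|$. It satisfies $G_N(0)=\langle B\rangle$ and*
$$\big|G_N'(0)+i\langle[\mathcal I_w(V),B]\rangle\big|\le C\|B\|D_Y^{2d}e^{-cN}.$$

*Proof of Theorem 3.1.* Let $\|B\|=1$. By Lemma A.3, there is $c_2>0$ such that the approximants of $\varepsilon f(\eta\,\cdot)$ given there are slow at scale $N$ whenever $|\varepsilon|\le c_2N^{-d/p}$. We may assume $c_1\le c_2$.

*Step 1: Comparison of scales.* Put $N_\nu=2^\nu N_0$. Below, $\nu$ runs over those indices $\nu\ge0$ for which $N_\nu$ is admissible. Define
$$\Delta_0=G_{N_0},\qquad\Delta_\nu=G_{N_\nu}-G_{N_{\nu-1}},\qquad r_\nu=c_1|Y|^{-1}N_\nu^{-s}.$$
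Fix one switching function as in (a) with $\alpha=2$, and take $t=0$ and $\eta=cN_\nu^{-2}$. Its approximant at scale $N_\nu$ is also slow at scale $N_{\nu-1}$. Proposition 3.4 at both scales therefore gives
$$|\Delta_\nu(\varepsilon)|\le CD_Y^de^{-cN_\nu}\qquad\text{for real }|\varepsilon|\le c_2N_\nu^{-d/p}.$$
On the disc $|z|\le r_\nu$ we have $|\Delta_\nu|\le C$. Apply the two-constants theorem to the upper and lower half discs. It shows that $|\Delta_\nu|\le\beta_\nu:=CD_Y^de^{-cN_\nu}$ also on $|z|\le r_\nu/2$, with a smaller $c$.

*Step 2: The coefficients.* Let $a_{\nu,j}$ be the Taylor coefficients of $\Delta_\nu$ at $0$. Put $\sigma_{B,j}=\sum_\nu a_{\nu,j}$ for $j\ge2$, and define $\sigma_{B,1}$ by (3.2). Proposition 3.5 gives
$$\Big|\sigma_{B,1}-\sum_\nu a_{\nu,1}\Big|\le CD_Y^{2d}e^{-cR^p}.$$
If no $N_\nu$ is admissible, this holds because $R\le C$ and $|\sigma_{B,1}|\le C|Y|$ by (A.4).

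With $x_\nu=4\varepsilon/r_\nu$, Cauchy's estimate reads $|a_{\nu,j}|\varepsilon^j\le\beta_\nu(x_\nu/2)^j$. Hence
$$\sum_{j\le n}|a_{\nu,j}|\varepsilon^j\le2\beta_\nu(1+x_\nu^{n+1}),\qquad\Big|\Delta_\nu(\varepsilon)-\sum_{j\le n}a_{\nu,j}\varepsilon^j\Big|\le3\beta_\nu x_\nu^{n+1},\tag{3.5}$$
where the second bound requires $\varepsilon\le c_2N_\nu^{-d/p}$. For $x_\nu\le1$ it follows by summing the Taylor tail. For $x_\nu>1$ it follows from $|\Delta_\nu(\varepsilon)|\le\beta_\nu$. Furthermore,
$$\sum_\nu\beta_\nu x_\nu^{n+1}\le CD_Y^d(C|Y|\varepsilon)^{n+1}(n+1)!^{\,s}.$$

Let $0<N_\circ\le N_*$, and let $N$ be the largest $N_\nu\le c_3N_\circ$. For small $c_3$, this $N$ is admissible and $\varepsilon\le c_2N^{-d/p}$. Use the second bound in (3.5) for $N_\nu\le N$ and the first for $N_\nu>N$. This yields
$$\Big|G_N(\varepsilon)-\langle B\rangle-\sum_{j=1}^n\varepsilon^j\sigma_{B,j}\Big|\le CD_Y^{2d}\Big[(C|Y|\varepsilon)^{n+1}(n+1)!^{\,s}+e^{-cN_\circ}\Big].\tag{3.6}$$
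If there is no such $N$, then $N_\circ\le C$. In that case the first bound in (3.5) gives (3.6) with $G_N(\varepsilon)$ replaced by any number of modulus at most one.

*Step 3: Choice of scale.* In case (a), take $N_\circ=\min\{N_*,(K\eta)^{-1/\alpha}\}$. In case (b), take $N_\circ=\min\{N_*,C_k\log(e/(\varepsilon\eta))\}$ with $C_k$ large, and note that $\|f^{(k)}\|_\infty\ge1$. In both cases, (3.3) follows from (3.6), Proposition 3.4 and Lemma A.3. ∎

## 4 Local gap conditions and optimality

### 4.1 Relations to other gap conditions

Let $w_g$ be the weight of [5, Lemma 2.3], whose Fourier transform is supported in $[-g,g]$. The local dynamical gap condition of [11] in a region $\Lambda^{\rm gap}$ states that, for $A\in\mathcal A_X$ and $B\in\mathcal A_Y$,
$$|\langle[\mathcal J_{w_g}(A),B]\rangle|\le C\|A\|\|B\|(D_X+D_Y)^\ell\,e^{-b(\operatorname{dist}(X,\Lambda\setminus\Lambda^{\rm gap})+\operatorname{dist}(Y,\Lambda\setminus\Lambda^{\rm gap}))^p}.\tag{4.1}$$
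Its weak version with exponent $\beta>0$ omits the distance of $Y$. It is required only when $\operatorname{diam}X\le\operatorname{dist}(X,\Lambda\setminus\Lambda^{\rm gap})^\beta$. Put $D=\operatorname{dist}(\Lambda^{\rm pert},\Lambda\setminus\Lambda^{\rm gap})$.

**Proposition 4.1.** *Under (2.1), condition (LG$_R$) holds in each of the following cases. Its constants, including a possibly smaller $b$, depend only on those in the hypotheses.*

*(i) The state $\rho_0$ is the normalized spectral projection onto a part of the spectrum at distance at least $g$ from the rest. Here $R=\infty$.*

*(ii) Condition (4.1) holds. Here $R=D/4$ and $w=w_g$. Under the weak version, $R=D^{\min\{\beta,1\}}/4$.*

*(iii) For some $g>0$ and $R<\infty$, the inequality*
$$\langle A[H_0,A]\rangle\ge g\big(\langle A^2\rangle-\langle A\rangle^2\big)-C\|A\|^2e^{-bR^p}\tag{4.2}$$
*holds for all self-adjoint $A$ supported in a ball of radius $2R$ centred within distance $R$ of $\Lambda^{\rm pert}$.*

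The *defective coercivity* of [11, Section 4.2] implies (4.2) with $R=D/6$. By [11, Proposition 4.1(iv), (v)], Theorem 3.1 therefore also holds under a decaying gap size. It likewise holds under the "local perturbations perturb locally" property relative to a unique gapped ground state. With $\Lambda^{\rm pert}=\Lambda$, case (iii) covers eigenstates that are metastable in the sense of [19].

### 4.2 Examples showing optimality

**Proposition 4.2.** *Fix $d\in\mathbb N$, $b$ and $p$. In the following examples the model parameters are fixed, and $B$ is a single-site observable of norm one.*

*(i) For every $D\in\mathbb N$ there is a system satisfying (4.1) for which*
$$\Sigma_B(t)=\sin\Big(2\varepsilon\eta^{-1}e^{-bD^p}\int_{-1}^tf\Big).$$

*(ii) For every $\varepsilon\le1/10$ there are a system with a unique ground state $\rho_0$ and gap at least one, and an $\eta\ge\exp(-C\varepsilon^{-p/d})$, such that $|\Sigma_B(5\pi)-\Sigma_B(0)|\ge1/2$ for every $f$.*

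*(iii) For infinitely many $j$ there is a system with a unique ground state and gap at least one for which $|\sigma_{B,j}|\ge c^jj!^{\,d/p}$.*

*(iv) For every $\alpha>1$ there are a single-spin system, an $f$ as in Theorem 3.1(a), and a sequence $\varepsilon\to0$ with the following property. For $\eta=(C_\alpha/|\log\varepsilon|)^\alpha$, the response varies by at least $\varepsilon^{3/2}$ over $0\le t\le2\pi\eta$.*

The expansion in (3.3) does not depend on $t$, so any variation of $\Sigma_B$ in time bounds its error from below. Take $\eta=\varepsilon$ in (i). An error $O(\varepsilon^{n+1})$ for $t\in[0,1]$ then requires $bD^p\ge(n+1)|\log\varepsilon|-C$. In the same way, (ii) and (iv) show that $\varepsilon^{-p/d}$ and $\eta^{-1/\alpha}$ cannot be replaced by functions of faster growth. Part (iii) excludes $s<d/p$.

## 5 Construction of the NEASS

In this section, time is not rescaled by $\eta$.

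### 5.1 A consequence of the local gap condition

Put $\gamma=1/(16C_{\rm gap})$. Then $|\hat w-1|\le1/2$ on $[-8\gamma,8\gamma]$. Let $h=\chi_{8\gamma}$ be the kernel from Lemma A.3, so that $\hat h=1$ on $[-4\gamma,4\gamma]$ and $\hat h=0$ outside $[-8\gamma,8\gamma]$. Define $m_0$ by $\hat m_0=\hat h/\hat w$. This is a compactly supported $C^{k_0}$ function, so
$$\mathcal J_h=\mathcal J_{m_0}\mathcal J_w,\qquad|m_0(u)|\le C(1+|u|)^{-k_0}.\tag{5.1}$$

**Lemma 5.1.** *Suppose $\int|m(u)|(1+|u|)^{\ell/p}du\le C$. Then (3.1) holds, with a larger constant, for $\mathcal J_m\mathcal J_w$ in place of $\mathcal J_w$. In particular, it holds for $\mathcal J_h$.*

*Proof.* Let $B_u=e^{-iuH_0}Be^{iuH_0}$. Since $\rho_0$ is stationary,
$$\langle[\mathcal J_m\mathcal J_wA,B]\rangle=\int m(u)\langle[\mathcal J_wA,B_u]\rangle\,du .$$
Put $r=D_Y+(4v|u|/b)^{1/p}$ and decompose
$$B_u=\mathbb E_{Y_r}B_u+\sum_{j\ge1}\big(\mathbb E_{Y_{2^jr}}-\mathbb E_{Y_{2^{j-1}r}}\big)B_u .$$
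By (A.2) and $|Y|\le Cr^d$, the $j$-th term has norm at most $C\|B\|e^{-c2^{jp}}$. Its support has diameter at most $C2^jr$. Applying (3.1) to each term gives
$$|\langle[\mathcal J_wA,B_u]\rangle|\le C\|A\|\|B\|r^\ell e^{-bR^p},$$
and we integrate against $|m|$. ∎

### 5.2 Wave operators and gates

Fix an admissible $N$ and a slow protocol $\lambda$. Write $\|\lambda\|$ for its supremum on $\mathbb R$. Let $w_N$ be the weight of Lemma A.2 for the above $\gamma$, and take $N_0$ so large that this lemma applies and $L\ge1$.

We split the perturbation as $V=\sum_x\bar V_x$, where $\bar V_x=\sum_{Z\ni x}|Z|^{-1}\Phi_V(Z)$. Put $\mathcal X=(\Lambda^{\rm pert})_L$. For $x\in\mathcal X$, let $V_x$ be the same sum restricted to $\operatorname{diam}Z\le L$. For other $x$, let $V_x=0$. Then
$$V_x\in\mathcal A_{\mathbb B_L(x)},\qquad\|V_x\|\le C,\qquad\|\bar V_x-V_x\|\le Ce^{-N}.\tag{5.2}$$
For $S\subset\mathcal X$, put $V_S=\sum_{x\in S}V_x$, and let $U_S(t,t')$ be the propagator of $H_0+\lambda(t)V_S$. For $|a|\le1$, define
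$$\Xi_{S',S}(t,u)=U_{S'}(t,t+u)\,U_S(t+u,t),\qquad\Omega^a_{S',S}(t)=\int w_N(u-a)\,\Xi_{S',S}(t,u)\,du,$$
and the truncated version
$$\tilde\Omega^a_{S',S}(t)=1+\int_{|u|\le N}w_N(u-a)\big(\Xi_{S',S}(t,u)-1\big)\,du .$$
The definitions give $\Omega^a_{S,S}=1$, $(\Omega^a_{S',S})^*=\Omega^a_{S,S'}$, and
$$\Omega^a_{S',S}(t)=U_{S'}(t,t+a)\,\Omega^0_{S',S}(t+a)\,U_S(t+a,t).\tag{5.3}$$

Let $\operatorname{pol}(A)=A(A^*A)^{-1/2}$ be the unitary part of an invertible operator. This map commutes with left and right multiplication by unitaries. By the binomial series, it is Lipschitz on $\{\|A-1\|\le1/4\}$.

For $x\in\mathcal X\setminus S$, define the *gate*
$$\Theta^a_{S,x}(t)=\operatorname{pol}\big(\mathbb E_{\mathbb B_{2L}(x)}\,\tilde\Omega^a_{\bar S\cup x,\bar S}(t)\big),\qquad\bar S=S\cap\mathbb B_{3L}(x).$$
It is well defined for small $c_0$ by Lemma 5.2(i) below. It is a unitary supported in $\mathbb B_{2L}(x)$, and it depends on $S$ only through $S\cap\mathbb B_{3L}(x)$. We omit the superscript when $a=0$.

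A *word* is a list $\pi=(x_1,\dots,x_k)$ of distinct sites of $\mathcal X$. With $S_j=\{x_1,\dots,x_j\}$, put
$$\Theta^a_\pi=\Theta^a_{S_{k-1},x_k}\cdots\Theta^a_{\emptyset,x_1},\qquad\Pi_\pi=\Theta_\pi\rho_0\Theta_\pi^* .$$

For the estimates, fix a site $y_0$ and a radius $M\ge10L$, and put
$$S_*=\mathcal X\cap\mathbb B_M(y_0),\qquad\Gamma=\mathbb B_{2M}(y_0).$$
The gates do not depend on these choices. **The letter $\delta$ denotes any quantity bounded by $CM^\kappa e^{-cN}$, uniformly in $t$ and $a$.** Since $N$, $L$ and $|S_*|$ are bounded by $CM^d$, they can be absorbed into $\delta$.

We measure states in the seminorm
$$\|\phi\|_\Gamma=\sup\{|\operatorname{tr}(\phi B)|:B\in\mathcal A_\Gamma,\ \|B\|\le1\}.$$
It is bounded by the trace norm, and
$$\|A\phi A'\|_\Gamma\le\|A\|\,\|\phi\|_\Gamma\,\|A'\|\qquad\text{for }A,A'\in\mathcal A_\Gamma .\tag{5.4}$$
All gates at sites of $S_*$ lie in $\mathcal A_\Gamma$.

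**Lemma 5.2.** *Let $S,S'\subset S_*$, and let $x,y\in S_*\setminus S$ be distinct.*

*(i) Both $\Omega^a_{S',S}$ and $\tilde\Omega^a_{S',S}$ are within $C\|\lambda\|\,|S\triangle S'|$ of $1$, and they differ by at most $Ce^{-cN}$.*

*(ii) The operator $\Omega^a_{S',S}$ is within $\delta$ of an operator supported in $(S\triangle S')_{2L}$.*

*(iii) $\|\Theta^a_{S,x}-\operatorname{pol}\Omega^a_{S\cup x,S}\|\le\delta$.*

*(iv) $\|\Theta_{S,x}-1\|\le C\|\lambda\|$ and $\|\Theta_{S\cup y,x}-\Theta_{S,x}\|\le C\|\lambda\|^2$.*

*(v) Replacing $\lambda$ by another slow protocol $\lambda'$ changes $\Theta_{S,x}(t)$ by at most $C\sup_{|t'-t|\le N}|\lambda(t')-\lambda'(t')|$.*

*Proof.* Put $\tau^S_u(A)=U_S(t,t+u)AU_S(t+u,t)$. Then
$$\partial_u\Xi_{S',S}=i\lambda(t+u)\,\Xi_{S',S}\,\tau^S_u(V_{S'}-V_S),\qquad\Xi_{S',S}(t,0)=1.\tag{5.5}$$
Changing the self-adjoint generator in (5.5) by at most $\theta$ changes $\Xi$ by at most $|u|\theta$. The moments of $w_N$ are bounded uniformly in $N$, and its mass outside $[-N/2,N/2]$ is at most $Ce^{-cN}$. This proves (i) and the first bound in (iv).

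For $|u|\le N$ and any $x'\in S_*$, (A.2) and (3.4) show that $\tau^S_u(V_{x'})$ is within $\delta$ of its conditional expectation onto $\mathbb B_{2L}(x')$. Inserting these approximations into (5.5) proves (ii).

The operator $V_{S\setminus\bar S}$ commutes with $\mathcal A_{\mathbb B_{2L}(x)}$. Duhamel's formula therefore gives $\|\tau^S_u(V_x)-\tau^{\bar S}_u(V_x)\|\le\delta$ for $|u|\le N$. Together with (i) and (ii), this proves (iii).

Duhamel's formula also gives $\|\tau^{\bar S\cup y}_u(V_x)-\tau^{\bar S}_u(V_x)\|\le C|u|\|\lambda\|$, which proves the second bound in (iv). Finally, changing the protocol changes $\tau^{\bar S}_u(V_x)$ by at most $C|u|L^d\sup|\lambda-\lambda'|$. Since $\|\lambda\|L^d\le c_0$, this proves (v). ∎

### 5.3 Perturbations inside one ball

Fix $z\in S_*$ and put $Q=S_*\cap\mathbb B_{8L}(z)$. For small $c_0$, all operators $\Omega^a_{S',S}$ with $S,S'\subset Q$ are within $1/4$ of the identity.

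**Lemma 5.3.** *Let $c_0$ be small enough. For $S,S'\subset Q$, the operator*
$$A(t)=\Omega^0_{\emptyset,S'}(t)\,\Omega^a_{S',S}(t)\,\Omega^0_{S,\emptyset}(t)$$
*satisfies $\|[A(t),\rho_0]\|_\Gamma\le\delta$.*

*Proof.* We show that $A(t)$ is almost invariant under $\mathcal J_h$. First note that
$$U_{S'}(0,t)\,\Omega^a_{S',S}(t)\,U_S(t,0)=\int w_N(u-a)\,U_{S'}(0,t+u)\,U_S(t+u,0)\,du .$$
As a function of $t$, this is bounded and has Fourier support in $[-\gamma,\gamma]$. The function $e^{itH_0}A(t)e^{-itH_0}$ is a product of three such functions, so its Fourier support lies in $[-3\gamma,3\gamma]$.

In an eigenbasis of $H_0$, the function $A_{jk}(t)$ thus has no frequencies in $[-\gamma,\gamma]$ when $|E_j-E_k|>4\gamma$. For these indices $\chi_\gamma*A_{jk}=0$, where the convolution is in $t$. Hence
$$\mathcal J_h(\chi_\gamma*A)=\chi_\gamma*A.\tag{5.6}$$

Let $\tilde A$ be the product of the three truncated operators, so that $\|A-\tilde A\|\le Ce^{-cN}$. For real $u$, the propagator $U_S(t+u,t)$ continues analytically to $|\operatorname{Im}t|<N$, by solving its differential equation in $u$. The non-self-adjoint part of the generator has norm at most $c_0L^{-d}\|V_S\|\le Cc_0$. The continuation is therefore bounded by $e^{Cc_0|u|}$, and the same holds for its inverse. Thus $\tilde A$ is analytic in the strip and bounded there by $Ce^{Cc_0N}$.

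Cauchy's estimate and (A.5), with $j=\lfloor\gamma N/(eC_1)\rfloor$, give
$$\sup_t\|\tilde A-\chi_\gamma*\tilde A\|\le C\Big(\frac{C_1j}{\gamma N}\Big)^je^{Cc_0N}\le Ce^{-cN}$$
for small $c_0$. With (5.6), we obtain $\|A(t)-\mathcal J_hA(t)\|\le Ce^{-cN}$.

By Lemma 5.2(ii), $A(t)$ is within $\delta$ of an operator $A'$ supported in $\mathbb B_{10L}(z)$. Since $10L\le R$, Lemma 5.1 applies to $A'$. It gives $\|[\mathcal J_hA',\rho_0]\|_\Gamma\le CM^\ell e^{-bR^p}\le\delta$. ∎

For $S\subset Q$, put $O_S=\mathbb E_\Gamma\Omega^0_{S,\emptyset}$ and $P_S=O_S\rho_0O_S^{-1}$. Note that $P_\emptyset=\rho_0$.

**Lemma 5.4.** *Let $S\subset Q$ and $x\in Q\setminus S$. Then*
$$\|\Theta^a_{S,x}P_S\Theta^{a\,*}_{S,x}-P_{S\cup x}\|_\Gamma\le\delta .$$
*Consequently, $\|\Pi_\pi-P_S\|_\Gamma\le\delta$ for every ordering $\pi$ of $S$.*

*Proof.* Put $S'=S\cup x$ and $\Omega=\mathbb E_\Gamma\Omega^a_{S',S}$. By Lemma 5.2(ii), inserting $\mathbb E_\Gamma$ changes each wave operator by at most $\delta$. All factors below lie in $\mathcal A_\Gamma$, so (5.4) applies. We write $\approx$ for equality up to $\delta$ in $\|\cdot\|_\Gamma$.

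Lemma 5.3 gives $[O_{S'}^*\Omega O_S,\rho_0]\approx0$ and $[O_{S'}^*O_{S'},\rho_0]\approx0$. By the product rule for commutators, the same holds for
$$(O_{S'}^*O_{S'})^{-1}\,O_{S'}^*\Omega O_S=O_{S'}^{-1}\Omega O_S .$$
Therefore
$$\Omega P_S-P_{S'}\Omega=O_{S'}\,[O_{S'}^{-1}\Omega O_S,\rho_0]\,O_S^{-1}\approx0 .$$
Exchanging $S$ and $S'$ gives $\Omega^*P_{S'}\approx P_S\Omega^*$, and so $[\Omega^*\Omega,P_S]\approx0$.

Since $\|\Omega^*\Omega-1\|\le9/16$, the binomial series yields $[(\Omega^*\Omega)^{-1/2},P_S]\approx0$. Thus $\operatorname{pol}(\Omega)P_S\approx P_{S'}\operatorname{pol}(\Omega)$, and Lemma 5.2(iii) proves the first claim.

Conjugation by a gate preserves $\|\cdot\|_\Gamma$. The errors therefore add along a word, which proves the second claim. ∎

### 5.4 Independence of the order and almost stationarity

The next lemma removes the restriction to one ball.

**Lemma 5.5.** *Let $c_0$ be small enough. If $\pi$ and $\pi'$ are two orderings of the same subset of $S_*$, then $\|\Pi_\pi-\Pi_{\pi'}\|_\Gamma\le\delta$.*

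*Proof.* Fix $t$. Let $e$ be the maximum of $\|\Pi_{\pi xy}-\Pi_{\pi yx}\|_\Gamma$ over all words $\pi xy$ in $S_*$. A gate depends on the preceding sites only as a set. Hence transposing two adjacent letters anywhere in a word changes the state by at most $e$. It suffices to show $e\le\delta$, since at most $|S_*|^2$ transpositions are needed.

If $S$ is the set of letters of $\pi$, then
$$\|\Pi_{\pi xy}-\Pi_{\pi yx}\|_\Gamma=\|[F,\Pi_\pi]\|_\Gamma,\qquad F=(\Theta_{S\cup x,y}\Theta_{S,x})^*\,\Theta_{S\cup y,x}\Theta_{S,y}.$$
If $\operatorname{dist}(x,y)>4L$, then $F=1$, and the transposition costs nothing. Otherwise $F$ is supported in $\mathbb B_{6L}(x)$ and depends only on $S\cap\mathbb B_{7L}(x)$. By Lemma 5.2(iv),
$$\|F-1\|\le\|\Theta_{S\cup x,y}-\Theta_{S,y}\|+\|\Theta_{S\cup y,x}-\Theta_{S,x}\|+\|[\Theta_{S,x},\Theta_{S,y}]\|\le C\|\lambda\|^2.\tag{5.7}$$

Move the letters of $\pi$ that lie in $\mathbb B_{8L}(x)$ to the front, keeping their order, and call the word they form $\pi_0$. Each of these $O(L^d)$ letters passes only $O(L^d)$ letters within distance $4L$ of it. Hence
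$$\|\Pi_\pi-W\Pi_{\pi_0}W^*\|_\Gamma\le CL^{2d}e,$$
where $W$ is a product of gates at sites outside $\mathbb B_{8L}(x)$. These gates commute with $F$. Applying (5.4) to $F-1$ and using (5.7), we get
$$\|[F,\Pi_\pi]\|_\Gamma\le\|[F,\Pi_{\pi_0}]\|_\Gamma+C\|\lambda\|^2L^{2d}e .$$

The operator $F$ is the same for $\pi_0$ as for $\pi$. So the first term on the right equals $\|\Pi_{\pi_0xy}-\Pi_{\pi_0yx}\|_\Gamma$, which is at most $\delta$ by Lemma 5.4 with $z=x$. Taking the maximum gives
$$e\le\delta+Cc_0^2\,e .$$
We now fix $c_0\le1$ so small that the earlier requirements hold and $Cc_0^2\le1/2$. Then $e\le2\delta$. ∎

**Proposition 5.6.** *Let $\pi$ be an ordering of $S\subset S_*$. For all $t\in\mathbb R$ and $|a|\le1$,*
$$\|U_S(t,t+a)\,\Pi_\pi(t+a)\,U_S(t+a,t)-\Pi_\pi(t)\|_\Gamma\le\delta .$$

*Proof.* By (5.3) and Lemma 5.2(iii), the operator
$$U_{S_j}(t,t+a)\,\Theta_{S_{j-1},x_j}(t+a)\,U_{S_{j-1}}(t+a,t)$$
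is within $\delta$ of $\Theta^a_{S_{j-1},x_j}(t)$. In the product over $j$, the inner propagators cancel, and the remaining $U_\emptyset$ commutes with $\rho_0$. The first state in the claim is therefore within $\delta$ of $\Theta^a_\pi\rho_0\Theta^{a\,*}_\pi$ at time $t$.

Now replace the gates $\Theta^a$ by $\Theta^0$ one at a time, starting with the first. At step $j$, we compare the actions of $\Theta^a_{S_{j-1},x_j}$ and $\Theta^0_{S_{j-1},x_j}$ on $\Pi_{(x_1,\dots,x_{j-1})}$.

Put $S'=S_{j-1}\cap\mathbb B_{8L}(x_j)$, and reorder the word so that $S'$ comes first. By Lemmas 5.5 and 5.4, the state is within $\delta$ of $WP_{S'}W^*$, where $W$ commutes with both gates. The gates do not change when $S_{j-1}$ is replaced by $S'$. By Lemma 5.4, both therefore map the state to within $\delta$ of $WP_{S'\cup x_j}W^*$. Summing over $j$ completes the proof. ∎

### 5.5 Proofs of Propositions 3.4 and 3.5 and Theorem 3.3

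Let $\|B\|=1$ and $y_0\in Y$. A superscript $\lambda$ or $\varepsilon$ on $\Pi_\pi$ indicates the protocol. For a constant protocol $\varepsilon$, the state does not depend on time. Fix an ordering $\pi_Y$ of $\mathcal X\cap Y_{2L}$ and define
$$G_N(\varepsilon)=\operatorname{tr}(\Pi^\varepsilon_{\pi_Y}B).$$
Appending further letters to $\pi_Y$ does not change this number, since their gates commute with $B$.

We use one elementary observation. If a quantity is bounded both by $2$ and by $CX^\kappa e^{-cN}$ with $X\ge1$, then a weighted geometric mean lowers $\kappa$ to any prescribed positive value, at the cost of a smaller $c$.

*Proof of Proposition 3.4.* Put
$$\mu(u)=\varepsilon f(\eta u),\qquad u_0=-1/\eta-N,\qquad u_1=t/\eta,\qquad T'=T+N .$$
Let $B(u)$ be the Heisenberg evolution of $B$ from time $u_1$ back to time $u$ under $H_0+\mu V$. Then $B(u_1)=B$ and $\operatorname{tr}(\rho(t)B)=\operatorname{tr}(\rho_0B(u_0))$.

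Choose $M=D_Y+10L+CT'^{1/p}$ with $C$ large. For $|u-u_1|\le T'$,
$$\|B(u)-\mathbb E_\Gamma B(u)\|\le\delta,\qquad\|[V-V_{S_*},B(u)]\|\le\delta.\tag{5.8}$$
The first bound is (A.2). The second follows from (5.2) for sites in $\mathbb B_M(y_0)$, and from (A.3) for the other sites.

Let $\pi$ be an ordering of $S_*$ that begins with $\pi_Y$. For $|a|\le1$, Duhamel's formula and (5.8) give
$$\|U_{S_*}(u,u+a)B(u+a)U_{S_*}(u+a,u)-B(u)\|\le\delta+CM^d\sup|\lambda-\mu|,$$
with the supremum taken between $u$ and $u+a$. Combine this with Proposition 5.6 and sum over steps of length at most one. For $u,u'$ within $T'$ of $u_1$, we obtain
$$|\operatorname{tr}\Pi^\lambda_\pi(u')B(u')-\operatorname{tr}\Pi^\lambda_\pi(u)B(u)|\le CT'\big(\delta+M^d\sup|\lambda-\mu|\big),\tag{5.9}$$
with the supremum taken between $u$ and $u'$.

We apply (5.9) twice. Between $u_0$ and $N$ we use the given protocol $\lambda$. Between $N$ and $u_1$ we use the constant protocol $\varepsilon$, which agrees with $\mu$ there.

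It remains to match the states at the times $u_0$ and $N$. We have $\mu=0$ on $[u_0-N,u_0+N]$ and $\mu=\varepsilon$ on $[0,2N]$. By Lemma 5.2(v), both $\Pi^\lambda_\pi(u_0)-\rho_0$ and $\Pi^\lambda_\pi(N)-\Pi^\varepsilon_\pi$ have trace norm at most $CM^d\sup_{\mathbb R}|\lambda-\mu|$. Altogether,
$$|\operatorname{tr}(\rho(t)B)-G_N(\varepsilon)|\le CT'\big(M^\kappa e^{-cN}+M^d\sup_{\mathbb R}|\lambda-\mu|\big).$$
The observation above lowers $\kappa$ to $d$. Since $M^d\le CD_Y^dT'^{d/p}$, the claim follows. ∎

*Proof of Proposition 3.5.* We may assume $s<d/p+1$. Put $q=1+d/p-s\in(0,1)$. For a constant protocol $z\in\mathbb C$, the operator $\Xi_{\bar S\cup x,\bar S}$ is entire in $z$, and
$$\|\Xi_{\bar S\cup x,\bar S}-1\|\le C|z||u|\,e^{C|z|L^d|u|}.$$
If $|z|\le c_1N^{-s}$ with $c_1$ small and $|u|\le N$, the exponent is at most $|u|^q/2$. Lemma A.2 then gives $\|\tilde\Omega_{\bar S\cup x,\bar S}-1\|\le C|z|$. The same bound holds for $\tilde\Omega_{\bar S,\bar S\cup x}$, which continues the adjoint.

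Each gate and its adjoint thus continue analytically and stay within $C|z|$ of $1$. The word $\pi_Y$ has at most $C|Y|N^{d/p}$ letters. This proves the analyticity and the bound on $G_N$. Clearly $G_N(0)=\langle B\rangle$.

To first order, (5.5) gives $\Theta_{S,x}=1+izK_x+O(z^2)$. Here $K_x\in\mathcal A_{\mathbb B_{2L}(x)}$ is self-adjoint and within $\delta$ of $\mathcal I_{w_N}(V_x)$. For any $M\ge D_Y+10L$, it follows that
$$|G_N'(0)+i\langle[\mathcal I_{w_N}(V_{S_*}),B]\rangle|\le\delta .$$
Next, (5.1) gives $\hat w_N=\hat w_N\hat m_0\hat w$. Comparing Fourier multipliers, we find
$$\mathcal I_{w_N}-\mathcal I_w=\big(\mathcal I_{w_N}-\mathcal I_w\mathcal J_{w_N}\mathcal J_{m_0}\big)\mathcal J_w .$$
By Lemma 5.1, applied to each $V_x$, we may replace $\mathcal I_{w_N}$ by $\mathcal I_w$ at cost $\delta$.

Finally, we replace $V_{S_*}$ by $V$. Write $\mathcal I_w=\mathcal J_W$, move the time evolution onto $B$, and choose $M=D_Y+10L+C(\bar u+N)^{1/p}$ for some $\bar u\ge1$. Times $|u|\le\bar u$ contribute at most $\delta$, as in (5.8). By (A.4) and the moment bound on $w$, the remaining times contribute at most $C|Y|/\bar u$.

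With $\bar u=e^{c'N}$ and $c'$ small, the total error is at most $CD_Y^\kappa e^{-cN}$. It is also at most $C|Y|N^s$, by Cauchy's estimate and (A.4). A weighted geometric mean of the two bounds gives the claim. ∎

*Proof of Theorem 3.3.* Choose $N$ as in (3.6) with $N_\circ=N_*$. If there is no such $N$, take $\Pi^\varepsilon=\rho_0$.

Otherwise, colour $\mathcal X$ greedily with $J\le CL^d$ colours so that sites of equal colour are more than $4L$ apart. Order $\mathcal X$ by colour, and let $\Pi^\varepsilon$ be the state of this word for the constant protocol $\varepsilon$.

Gates of one colour have disjoint supports. Expectations in $\mathcal A_X$ therefore involve only gates in $X_{4LJ}$, and these are determined by the sites in $X_{4LJ+3L}$. Take $M=C(D_Y+L^{d+1}+|u|^{1/p})$ with $C$ large, and let $\pi$ be the restriction of the word to $S_*$. Then $\Pi^\varepsilon$ and $\Pi^\varepsilon_\pi$ agree on $\mathcal A_{\mathbb B_{M/2}(y_0)}$. By (A.2), the evolved observable is within $\delta$ of this algebra.

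The argument for (5.9), with $\lambda=\mu=\varepsilon$, bounds the change in the expectation by $C(1+|u|)\delta$. Lowering the power by the observation above gives the lifetime bound. Lemma 5.5 gives $|\operatorname{tr}(\Pi^\varepsilon B)-G_N(\varepsilon)|\le CD_Ye^{-cN}$ in the same way. The last claim now follows from (3.6). ∎

## 6 Local gap conditions and examples: Proofs for Section 4

### 6.1 Proof of Proposition 4.1

(i) The operator $\mathcal J_{w_g}(A)$ has no matrix elements across the gap, so it commutes with $\rho_0$.

(ii) A ball $X$ as in (LG$_R$) has diameter at most $2R$ and distance at least $D/2\ge2R$ from $\Lambda\setminus\Lambda^{\rm gap}$. The factor $D_X^\ell$ is absorbed by the exponential. In the weak case, $2R\le(D/2)^{\min\{\beta,1\}}$, so the restriction on $X$ is satisfied.

(iii) The argument is related to the filtering argument in [19]. For bounded $R$, (3.1) is trivial. Otherwise let $w=w_N$ be the weight of Lemma A.2 for $\gamma=g/2$, with $N=\lfloor cR^p\rfloor$ and $c$ small.

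It suffices to consider a self-adjoint $A\in\mathcal A_{\mathbb B_R(z)}$ of norm one. Put $A'=\mathcal J_w(A)$ and $A''=\mathbb E_{\mathbb B_{2R}(z)}A'$. By (A.2) and Lemma A.2, $\|A'-A''\|\le Ce^{-cR^p}$.

Since $\rho_0$ is stationary, the form $q(A_1,A_2)=\langle A_1^*[H_0,A_2]\rangle$ is Hermitian. Both $[H_0,A']$ and $[H_0,A'']$ have norm at most $CR^d$. Hence
$$|q(A'',A'')-q(A',A')|=\big|q(A''-A',A'')+\overline{q(A''-A',A')}\big|\le Ce^{-cR^p}.$$
Inequality (4.2) for $A''$ therefore gives $q(A',A')\ge g\operatorname{Var}(A')-Ce^{-cR^p}$, where $\operatorname{Var}$ is the variance in $\rho_0$.

On the other hand, $A'_{jk}=0$ unless $|E_j-E_k|\le g/2$. In a joint eigenbasis of $H_0$ and $\rho_0$, with eigenvalues $E_k$ and $\varrho_k$,
$$q(A',A')=\sum_{j,k}\varrho_k(E_j-E_k)\,|(A'-\langle A'\rangle)_{jk}|^2\le\tfrac g2\operatorname{Var}(A').$$
Thus $\operatorname{Var}(A')\le Ce^{-cR^p}$. The Cauchy–Schwarz inequality gives $|\langle[A',B]\rangle|\le2\|B\|\operatorname{Var}(A')^{1/2}$. This is (3.1) with $\ell=0$ and a smaller $b$. ∎

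### 6.2 Proof of Proposition 4.2

All examples consist of spins $1/2$, with Pauli matrices $\sigma^1,\sigma^2,\sigma^3$. We put $n_x=(1-\sigma^3_x)/2$ and let $\rho_0$ be the state with all spins up.

(i) Let $\Lambda$ be the path $\{0,\dots,D\}$, with $\Lambda^{\rm pert}=\{0\}$ and $\Lambda^{\rm gap}=\Lambda\setminus\{D\}$. Take
$$H_0=\sum_{x<D}n_x,\qquad V=e^{-bD^p}\sigma^1_D,\qquad B=-\sigma^2_D .$$
With $g=1/2$, the left side of (4.1) vanishes unless both $X$ and $Y$ contain the site $D$. In that case the bound is trivial. The last spin precesses freely, which gives the stated formula.

(ii) We use the plaquette Ising model on $\Lambda=\{1,\dots,m\}^d$. For $a\in\{0,\dots,m\}^d$, let $Z_a=(a+\{0,1\}^d)\cap\Lambda$. Put $\theta=e^{-b(dm)^p}$ and
$$H_0=\sum_a\tfrac12\Big(1-\prod_{x\in Z_a}\sigma^3_x\Big),\qquad V=-\zeta\sum_xn_x+\theta\prod_{x\in\Lambda}\sigma^1_x,\qquad0<\zeta\le1 .$$
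Let $B=n_x$ for some site $x$. The norms in (2.1), with $\Lambda^{\rm pert}=\Lambda$, are bounded uniformly in $m$.

Take any non-empty set of flipped spins, and let $x'$ be its lexicographically largest point. The set meets $Z_{x'}$ only in $x'$, so its energy is at least one. Hence $\rho_0$ is the unique ground state, and the gap is at least one. Flipping all spins costs only $2^d$, since $|Z_a|$ is odd exactly when $a\in\{0,m\}^d$.

The span of the all-up and all-down vectors is invariant. On it,
$$H_0+\lambda V=\begin{pmatrix}0&\lambda\theta\\ \lambda\theta&2^d-\lambda\zeta m^d\end{pmatrix}.\tag{6.1}$$
Choose $m=\lceil2\varepsilon^{-1/d}\rceil$, $\zeta=2^d/(\varepsilon m^d)$ and $\eta=10\varepsilon\theta$. At $t=0$, the all-down amplitude is at most $\varepsilon\theta/\eta=1/10$. For $t\ge0$, the diagonal of (6.1) vanishes, and the evolution is $\exp(-it\sigma^1/10)$. At $t=5\pi$, the two amplitudes have been exchanged.

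(iii) Use the same model with $\zeta=1$. Fix $m$, take a smooth $f$, and let $\varepsilon=\eta\to0$. The adiabatic theorem to all orders [15], applied to (6.1), identifies the $\sigma_{B,j}$ with the Taylor coefficients of the ground state expectation
$$\tfrac12\big(1-(1+4\xi^2)^{-1/2}\big)=\xi^2+O(\xi^4),\qquad\xi=\theta m^{-d}\frac z{1-z},\quad z=(m/2)^d\varepsilon .$$
Let $j=\lceil m^p\rceil$ with $m$ large. The coefficient of $z^j$ in $\xi^2$ is $(j-1)\theta^2m^{-2d}$. By Cauchy's estimate on $|z|=1-1/j$, the remainder contributes at most $C(j\theta m^{-d})^4$, which is negligible in comparison. Thus
$$|\sigma_{B,j}|\ge\tfrac12\theta^2m^{-2d}(m/2)^{dj}\ge c^jj!^{\,d/p}.$$

(iv) Take one spin with $H_0=(1-\sigma^3)/2$ and $V=B=\sigma^1$. For $0\le t\le2\pi\eta$, the Dyson series gives
$$\Sigma_B(t)=-2\varepsilon+2\varepsilon\operatorname{Re}\big(e^{-it/\eta}\,\widehat{f'}(1/\eta)\big)+O(\varepsilon^2\eta^{-2}).$$
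Let $f'$ be proportional to the standard Gevrey-$\alpha$ bump $\exp(-|t(1+t)|^{-1/(\alpha-1)})$ on $(-1,0)$. We claim that, for some $C'$, the bound $|\widehat{f'}(\omega)|\ge\exp(-C'\omega^{1/\alpha})$ holds along a sequence $\omega\to\infty$.

Suppose not. Then Fourier inversion gives $\|f^{(j+1)}\|_\infty\le C_r\,r^jj!^{\,\alpha}$ for every $r>0$ and all $j$. Taylor's formula at $0$, optimized in $j$, gives
$$f'(t)\le C_r\exp\big(-c_\alpha(r|t|)^{-1/(\alpha-1)}\big),$$
which is false for small $r$. This proves the claim. Along the sequence, take $\eta=1/\omega$ and $\varepsilon=\exp(-2C'\eta^{-1/\alpha})$. The response then varies by at least $4\varepsilon^{3/2}-O(\varepsilon^2\eta^{-2})$. ∎

## A Technical lemmata

### A.1 Lieb–Robinson bounds

**Lemma A.1.** *There are $C,v>0$ with the following property. Let $\tau$ be the Heisenberg evolution, over a time interval of length $u$, of a time-dependent interaction with $\|\Phi(t)\|_{b,p}\le2C_{\rm int}$. For $A\in\mathcal A_X$ and $B\in\mathcal A_Y$,*
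$$\|[A,\tau(B)]\|\le C\|A\|\|B\|\sum_{y\in Y}e^{vu-\frac b2\operatorname{dist}(y,X)^p},\tag{A.1}$$
$$\|\tau(B)-\mathbb E_{Y_r}\tau(B)\|\le C\|B\||Y|\,e^{vu-\frac b2r^p}.\tag{A.2}$$
*If $V'_x$ is a sum of some of the terms $|Z|^{-1}\Phi_V(Z)$ with $Z\ni x$, then*
$$\|[V'_x,\tau(B)]\|\le C\|B\|\sum_{y\in Y}\min\big\{1,e^{vu-\frac b2\operatorname{dist}(x,y)^p}\big\},\tag{A.3}$$
$$\sum_x\|[V'_x,\tau(B)]\|\le C\|B\||Y|(1+u)^{d/p}.\tag{A.4}$$

*Proof.* Inequality (A.1) is the standard Lieb–Robinson bound; see [14] and, in these norms, [11, Lemma A.3]. It gives (A.2) by the property of $\mathbb E$ stated in Section 2.1.

For (A.3), apply (A.1) to each term and use $\operatorname{dist}(y,Z)^p\ge\operatorname{dist}(x,y)^p-(\operatorname{diam}Z)^p$. Combine the result with the trivial bound $C\|B\|$. Summing over $x$ gives (A.4). ∎

### A.2 Weight functions

**Lemma A.2.** *Let $\gamma>0$. For all sufficiently large $N$ there is an even $w_N\ge0$ with $\int w_N=1$ and $\operatorname{supp}\hat w_N\subset[-\gamma,\gamma]$ such that*
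$$w_N(u)\le C_qe^{-|u|^q}\quad\text{for every }q<1,\qquad\int_{|u|\ge N/2}(1+u^2)\,w_N(u)\,du\le Ce^{-cN}.$$
*The constants depend on $\gamma$ but not on $N$.*

*Proof.* By [5, Lemma 2.3], there is a continuous even $\phi\ge0$ with $\phi(0)>0$ and $\operatorname{supp}\hat\phi\subset[-\gamma/2,\gamma/2]$ that satisfies $\phi(u)\le C_qe^{-|u|^q}$ for every $q<1$. With $k=\lfloor\gamma N/(8e)\rfloor$, put
$$w_N(u)=c_N\,\phi(u)\Big(\frac{\sin(\gamma u/4k)}{\gamma u/4k}\Big)^{2k},$$
where $c_N$ normalizes the integral. The last factor has Fourier support in $[-\gamma/2,\gamma/2]$ and is at most $1$. It is at least $1/2$ for $|u|\le1/\gamma$, so $c_N\le C$. For $|u|\ge N/2$, it is at most $e^{-2k}$. ∎

### A.3 Approximation by entire functions

Fix a real even Schwartz function $\chi$ with $\hat\chi=1$ on $[-1/2,1/2]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Put $\chi_\mu(u)=\mu\chi(\mu u)$.

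**Lemma A.3.** *There is $C_1\ge1$ such that every matrix-valued function $F$ with bounded derivatives of orders $0,\dots,j$ satisfies*
$$\|F-\chi_\mu*F\|_\infty\le C(C_1/\mu)^j\|F^{(j)}\|_\infty.\tag{A.5}$$
*Moreover, let $f$ be a switching function and $N\in\mathbb N$. In each of the following cases there is an entire function $\lambda$, real on $\mathbb R$, with $|\lambda|\le C|\varepsilon|$ on the strip $|\operatorname{Im}u|\le N$.*

*(a) If $f$ is as in Theorem 3.1(a) and $N\le(eC_1)^{-1}(K\eta)^{-1/\alpha}$, then $\sup_{\mathbb R}|\lambda-\varepsilon f(\eta\,\cdot)|\le C|\varepsilon|e^{-N}$.*

*(b) If $f\in C^k$, then $\sup_{\mathbb R}|\lambda-\varepsilon f(\eta\,\cdot)|\le C|\varepsilon|(C_1\eta N)^k\|f^{(k)}\|_\infty$.*

*Proof.* Inequality (A.5) is Jackson's inequality. By scaling, take $\mu=1$. Choose $\psi$ with $\hat\psi$ smooth and $-i\omega\hat\psi(\omega)=1$ for $|\omega|\ge1/4$. Then $\psi\in L^1$, because $\hat\psi$ and its derivative are square integrable. The function $E=F-\chi*F$ satisfies $E=\psi^{*j}*E^{(j)}$, which gives (A.5) with $C_1=\max\{1,\|\psi\|_1\}$.

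Now put $\lambda=\varepsilon\,\chi_\mu*f(\eta\,\cdot)$. This function is entire, and Bernstein's inequality gives $\|\lambda^{(j+1)}\|_\infty\le\mu\|\lambda^{(j)}\|_\infty$.

For (b), take $\mu=1/N$. The Taylor series bounds $\lambda$ in the strip by $e\|\lambda\|_\infty\le C|\varepsilon|$, and (A.5) gives the error estimate.

For (a), take $\mu=1$ and put $\vartheta=K\eta N^\alpha\le1/(eC_1)$. For $j\le N$ we have $N^j\|\lambda^{(j)}\|_\infty/j!\le C|\varepsilon|\vartheta^j$. For $j>N$ we have $\|\lambda^{(j)}\|_\infty\le\|\lambda^{(N)}\|_\infty\le C|\varepsilon|\vartheta^N$. In the strip, the Taylor series is therefore bounded by
$$C|\varepsilon|\Big(\sum_{j\ge0}\vartheta^j+(e\vartheta)^N\Big)\le C|\varepsilon| .$$
Finally, (A.5) with $j=N$ bounds the error by $C|\varepsilon|(C_1\vartheta)^N\le C|\varepsilon|e^{-N}$. ∎
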